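\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\ddbar{i\partial\overline{\partial}}
\newcommand{\Adh}[1]{\overline{#1}}

\title[]{A non convexity theorem for coverings without compact curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{introduction}
\subsection{ }
Let $X\to Y$ be an infinite connected unramified covering of a smooth projective surface. Two obstructions to the holomorphic convexity of $X$ are classical:
\begin{trivlist}
\item[i)] $X$ may contain a Nori string, that is, a connected non compact curve whose irreducible components are compact;
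\item[ii)] $X$ may have two ends, separated by compact Levi flat hypersurfaces, as in Cousin's coverings of abelian surfaces.
\end{trivlist}

\noindent{\bf Question:} Are there no others? More precisely, if $X$ has one end and contains no Nori string, is $X$ holomorphically convex?
\medskip

The answer is negative, even when $X$ contains no compact curve at all. Let $\BB$ be the unit ball of $\CC^2$, with the invariant metric of sectional curvature in $[-4,-1]$.

\begin{theorem}\label{main}
Let $Y=\BB/\Lambda$ be a compact arithmetic ball quotient of the simplest type and let $\epsilon>0$. There exists a connected covering $X=\BB/H\to Y$ with the following properties.
\begin{trivlist}
\item[1)] $X$ is an increasing union of relatively compact Stein open sets. In particular $X$ has one end, and it contains neither a compact curve nor a compact Levi flat hypersurface.
\item[2)] Every continuous plurisubharmonic function on $X$ is constant. In particular $\mathcal O(X)=\CC$.
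\item[3)] The critical exponent of $H$ is at most $2+\epsilon$.
\end{trivlist}
\end{theorem}

This settles the question for arbitrary coverings. Our construction does not produce Galois coverings, and we prove nothing about the question restricted to Galois or universal coverings.

\subsection{ }
The new obstruction is made of curves with boundary. We find a compact totally real surface $K\subset X$ and a sequence of compact bordered holomorphic curves, all with boundary in $K$, whose union is dense in $X$. The maximum principle then gives $2)$.

The curves are added one at a time. At each step we have a Stein covering of $Y$ which contains a totally geodesic disc and two totally geodesic annuli. We cut off three of their five ends and glue in a disc bundle over a compact piece of a curve. The main point is that this creates no compact curve. To see it, we solve the Poincar\'e--Lelong inequality $\ddbar u\geq 2\pi[D]$ on the old covering, $D$ being the union of the disc and the annuli. The negativity of the normal bundle allows us to continue $u$ across the new piece. A compact curve would then be a component of the polar set, and each such component has kept an open end.

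\subsection{Comparison with earlier works}
T.~Napier \cite{Nap} studied arbitrary coverings of projective manifolds and proved that they are holomorphically convex with respect to a high power of an ample line bundle. A covering with at least three ends maps properly onto a Riemann surface \cite{NapRam}. Arbitrary coverings of a smooth family of compact curves over the disc are holomorphically convex \cite{Ohs}.

For Galois coverings of K\"ahler surfaces, the absence of two ends implies holomorphic convexity in the reductive case \cite{KatRam} and in the linear case \cite{Lin}. Bogomolov and Katzarkov \cite{BogKat} attribute to M.~Ramachandran the idea that Nori strings are the only obstruction for universal coverings of surfaces. Such strings do occur \cite{OA1}. A non Stein universal covering without compact subvarieties of positive dimension is constructed in dimension four in \cite{OA2}.

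J.~E.~Forn\ae ss \cite{For} showed that an increasing union of Stein manifolds need not be Stein. L.~Boc Thaler and F.~Forstneri\v c \cite{BocFor} constructed an increasing union of copies of $\CC^2$ with only constant holomorphic functions. The plan of enlarging the hull of a fixed compact set at each step is theirs. Their tools are Fatou--Bieberbach maps, whereas here every gluing must come from the lattice $\Lambda$. Our gluing is a combination in the style of Klein and Maskit; its use together with separability follows M.~Baker and D.~Cooper \cite{BakCoo}.

S.~Dey and M.~Kapovich \cite{DeyKap} proved that $\BB/H$ is Stein if $H$ is torsion free, convex cocompact and of critical exponent less than $2$. They conjectured that convex cocompactness is superfluous, and W.~Sarem \cite{Sar} treated geometrically finite groups. By $3)$, the number $2$ in this conjecture cannot be raised, even if one excludes parabolic elements and compact curves.

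\section{preliminaries}
\subsection{Notations}\label{notations}
A \emph{line} $L$ is a non empty intersection of $\BB$ with an affine complex line, and $\Lambda_L$ is its stabiliser in $\Lambda$. If $L=\{z_2=0\}$ we set
$$\pi(z)=z_1,\qquad \tau(z)=\frac{|z_2|^2}{1-|z_1|^2},\qquad \eta=-\ddbar\log(1-|z_1|^2).$$
Thus $\pi$ is the orthogonal projection onto $L$, $\tau=\tanh^2 d(\cdot,L)$, and $\eta$ is a multiple of the area form of $L$. These objects are therefore defined for every line and are compatible with its stabiliser.

The map $\pi$ is holomorphic and $1$-Lipschitz on $\BB$, and it extends continuously to $\Adh\BB\to\Adh L$. Its fibre over a point of $L$ is the closure of a line. Its fibre over a point of $\partial L$ is that point. The negativity of the normal bundle of $L$ is expressed by
\begin{equation}\label{PL}
\ddbar\log\tau=2\pi[L]+\pi^*\eta .
\end{equation}

Let $F\neq\QQ$ be a totally real number field and $E$ a totally imaginary quadratic extension of $F$. Let $h$ be a hermitian form on $E^3$, of signature $(2,1)$ at one real place of $F$ and definite at the others. A compact ball quotient is of the \emph{simplest type} if $\Lambda\subset PU(2,1)$ is torsion free and commensurable with some $PU(h,\mathcal O_E)$. One may take $F=\QQ(\sqrt2)$, $E=F(i)$ and $h=|z_1|^2+|z_2|^2-\sqrt2|z_0|^2$. The surface $Y$ is projective.

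We diagonalise $h$ and rescale the coordinates by real numbers. The real plane $P=\BB\cap\RR^2$ is totally geodesic and Lagrangian. The compactness criterion for arithmetic groups \cite{BorHar} gives two facts:
\begin{trivlist}
\item[a)] $\Lambda_P:=\Lambda\cap SO^+(2,1)$ acts cocompactly on $P$.
\item[b)] If $L$ is the line which contains the axis of an element $\gamma\neq1$ of $\Lambda_P$, then $\Lambda_L$ acts freely and cocompactly on $L$.
\end{trivlist}
For b), note that a power of $\gamma$ lies in $SO(h,\mathcal O_F)$. It fixes a non zero vector $e\in F^3$, and $L$ is defined by $e^\perp$. The criterion applies to the anisotropic group $SU(e^\perp)$.

\subsection{Three known results}
We write $\lambda_0$ for the bottom of the spectrum of the Laplacian, and $\delta(H)$ for the abscissa of convergence of $\sum_{g\in H}e^{-s\,d(0,g0)}$.

\begin{theorem}[{\cite[sect.~4]{Cor}}]\label{Corlette}
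Let $H\subset PU(2,1)$ be discrete and torsion free. Then $\lambda_0(\BB/H)=4$ if $\delta(H)\leq2$, and $\lambda_0(\BB/H)=4-(\delta(H)-2)^2$ otherwise.
\end{theorem}
A discrete group acting cocompactly on $P$ has $\delta=1$, and one acting cocompactly on a line has $\delta=2$. In both cases $\lambda_0=4$.

\begin{theorem}[\cite{Sco}]\label{Scott}
Let $C_0$ be a closed surface and $Z\to C_0$ a covering with finitely generated fundamental group. Every compact subset of $Z$ embeds in an intermediate covering $Z\to C\to C_0$ with $C$ compact.
\end{theorem}

\begin{lemma}\label{Ratner}
Let $L$ be a line. Either $\Lambda_L$ acts cocompactly on $L$, or $\Lambda\cdot L$ is dense in the space of lines.
\end{lemma}
\begin{proof}
Let $U\simeq SU(1,1)$ be the semisimple part of the stabiliser of $L$. By Ratner's theorem \cite{Rat}, the closure of $\Lambda U$ is $\Lambda U'$ for a closed connected subgroup $U'\supset U$. The Lie algebras between $\mathfrak{su}(1,1)$ and $\mathfrak{su}(2,1)$ are these two and $\mathfrak u(1,1)$. So either $U'=PU(2,1)$, or $U'$ preserves $L$. In the second case $(\Lambda\cap U')\backslash U'$ is compact, being a closed orbit in a compact space.
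\end{proof}

\subsection{Coverings with a boundary at infinity}
\begin{definition}
A \emph{$\Lambda$-manifold} is a compact manifold with boundary $\Adh M$, possibly disconnected, with charts onto open subsets of $\Adh\BB$ whose transition maps are locally given by elements of $\Lambda$. Its interior is denoted by $M$.

A \emph{development} is a map to $\Adh M$ which is locally given, in charts, by elements of $\Lambda$. Its source is an open subset of $\Adh\BB$, or a free and proper quotient of such a subset by a subgroup of $\Lambda$.
\end{definition}

The metric of $\BB$ induces a metric on $M$. It is complete, since $\Adh M$ is compact and its boundary is at infinite distance in each chart. Hence the natural local isometry $M\to Y$ is a covering.

\begin{lemma}\label{Stein}
The interior $M$ of a $\Lambda$-manifold is Stein if and only if it contains no compact curve. In this case there is a function $\rho$ which is smooth and strictly plurisubharmonic on $\Adh M$, boundary included.
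\end{lemma}
\begin{proof}
The boundary is strongly pseudoconvex. So it has a smooth defining function $r$, negative on $M$ and strictly plurisubharmonic on $\{r\geq-2s\}$ for some $s>0$. The exhaustion $-\log(-r)$ is strictly plurisubharmonic outside a compact set. By the solution of the Levi problem \cite{Gra}, \cite{Nar}, $M$ is holomorphically convex. This gives the equivalence.

Let $\psi$ be smooth and strictly plurisubharmonic on $M$. Let $\chi$ have compact support in $M$ and be equal to $1$ near $\{r\leq-s\}$. Let $\kappa$ be smooth and convex, with $\kappa=0$ on $]-\infty,-2s]$ and $\kappa'>0$ elsewhere. Then $\rho=\chi\psi+N\kappa(r)$ works for $N$ large.
\end{proof}

\begin{definition}
A \emph{good disc} in $\Adh M$ is a pair $(q,L)$, where $L$ is a line and $q$ is a development defined near $\Adh L$ and injective on $\partial L$. We say that $M$ is \emph{covered by good discs} if it is the union of the corresponding sets $q(L)$.
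\end{definition}

A local homeomorphism which is injective on a compact set is injective near it. So if $(q,L)$ is good, then $(q,L')$ is good for every line $L'$ close to $L$.

\begin{lemma}\label{generic}
Let $(q,L)$ be a good disc and $x\in L$. Let $c\subset\partial M$ be a countable union of smooth arcs. Then $q(\partial L')\cap c=\emptyset$ for almost every line $L'$ through $x$ and close to $L$.
\end{lemma}
\begin{proof}
The set $q^{-1}(c)$ is a countable union of smooth arcs of the sphere. Its image under the projection from $x$ to $\mathbb P^1$ has measure zero.
\end{proof}

\section{The covering attached to a real surface.}
\subsection{Its boundary and its discs}
Let $UP$ be the unit tangent bundle of $P$ and $J$ the complex structure. Set
$$\Phi:UP\times[0,\infty]\to\Adh\BB\setminus\partial P,\qquad \Phi(v,s)=\exp(sJv).$$
A non real point $z\in\Adh\BB$ lies on the closure of exactly one line invariant under conjugation, namely the line through $z$ and $\bar z$. This line meets $P$ along a geodesic, and $z$ lies on a unique ray of the line perpendicular to that geodesic. Hence $\Phi$ is onto, and $\Phi(\cdot,\infty)$ identifies $UP$ with $\partial\BB\setminus\partial P$. If $L$ is the line containing a geodesic $A$ of $P$, then $\Adh L\setminus\partial A$ is the image of the unit vectors tangent to $A$, times $[0,\infty]$.

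The group $SO^+(2,1)$ acts properly on $\Adh\BB\setminus\partial P$, and $\Phi$ is equivariant. For a subgroup $H_0$ of finite index in $\Lambda_P$, we obtain a closed surface $\Sigma=P/H_0$, a $\Lambda$-manifold
$$\Adh T=(\Adh\BB\setminus\partial P)/H_0,$$
and a continuous map $\Phi:U\Sigma\times[0,\infty]\to\Adh T$. We identify $\partial T$ with $U\Sigma$.

\begin{lemma}\label{start}
The manifold $T$ is Stein and $\lambda_0(T)=4$. One can choose $H_0$ such that $T$ is covered by good discs.
\end{lemma}
\begin{proof}
The K\"ahler form is exact on $T$, because $T$ retracts onto the Lagrangian surface $\Sigma$. So $T$ contains no compact curve, and lemma \ref{Stein} applies. Theorem \ref{Corlette} gives $\lambda_0(T)=4$.

Each orbit of $SO^+(2,1)$ in $\BB$ contains a point $(0,is)$ with $0\leq s<1$. Through this point take the line $\{z_2=i(s+z_1)\}$ if $s\leq1/2$, and the line $\{z_2=is\}$ if $s>1/2$. The first has $(-s,0)$ as its only real point, and the second has none. The boundaries of all these lines lie in one compact set $Q\subset\partial\BB\setminus\partial P$.

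By properness, the elements $g\in SO^+(2,1)$ with $gQ\cap Q\neq\emptyset$ move the origin by at most some constant $\ell$. Since $\Lambda_P$ is residually finite, we may choose $H_0$ so that every closed geodesic of $\Sigma$ is longer than $\ell$. Then every $SO^+(2,1)$-translate of $Q$ injects in $\Adh T$. So the translates of our lines are good discs.
\end{proof}
We fix such a group $H_0$.

\subsection{A sequence of closed geodesics}
Choose free generators $a,b$ of a Schottky subgroup of $H_0$. Let $a^-$ and $a^+$ be the repelling and attracting fixed points of $a$. Let $A_m$ be the axis of $ba^m$, and let $A_\infty$ be the geodesic joining $a^-$ to $ba^+$. Let $L_m$ and $L_\infty$ be the lines which contain them.

Let $\cC_m\subset U\Sigma$ be the set of unit vectors tangent to the image of $A_m$. It consists of two distinct closed orbits of the geodesic flow, one for each direction. Let $\cC\subset U\Sigma$ be the set of unit vectors tangent to the image of $A_\infty$ or of the axis of $a$. It consists of four orbits. It is compact, since both ends of $A_\infty$ are asymptotic to translates of the axis of $a$.

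\begin{lemma}\label{geodesics}
\begin{trivlist}
\item[1)] The lines $L_m$ converge to $L_\infty$. Any neighborhood of $\cC$ contains $\cC_m$ for $m$ large.
\item[2)] $\cC_m\cap\cC=\emptyset$ for $m$ large.
\item[3)] The orbit $\Lambda\cdot L_\infty$ is dense in the space of lines.
\end{trivlist}
\end{lemma}
\begin{proof}
1) The Cayley tree of $\langle a,b\rangle$ is quasi-isometrically embedded in $P$. Each bi-infinite geodesic of the tree stays at uniformly bounded distance from a geodesic of $P$, which depends continuously on it. The axis of $ba^m$ in the tree is labelled $\cdots a^mb\,a^mb\cdots$. It converges to the path labelled $\cdots aa\,b\,aa\cdots$, so $A_m\to A_\infty$.

A vector of $\cC_m$ lifts to a vector in a fixed compact subset of $UP$, tangent to a translate of $A_m$ whose path in the tree contains the identity. When $m\to\infty$, a limit of such paths is labelled by letters $a$ and at most one letter $b$. Hence the limits of these vectors project to $\cC$.

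2) In a discrete group, two axes never share exactly one endpoint. So $A_\infty$ is not the axis of an element of $H_0$, and the closed orbits in $\cC$ are the two orbits of $a$. If $\cC_m$ meets $\cC$, it is equal to their union. This cannot happen for infinitely many $m$, since $A_m\to A_\infty$.

3) Otherwise the stabiliser of $L_\infty$ is cocompact by lemma \ref{Ratner}, so the $\Lambda$-translates of $L_\infty$ form a locally finite family. The lines $a^kL_\infty$, $k\geq0$, all meet a fixed compact set, because $A_\infty$ ends at $a^-$. So a non trivial power of $a$ preserves $L_\infty$, and then $L_\infty$ contains the axis of $a$. This contradicts $L_\infty\cap P=A_\infty$.
\end{proof}

\section{Closing three ends of a curve.}
\subsection{Setting}\label{setting}
Let $\Adh M$ be a $\Lambda$-manifold. Let $L$ be a line with $\Lambda_L$ cocompact, and let $\gamma\neq1$ be an element of $\Lambda_L$, with axis $A\subset L$. The compact annulus
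$$\Adh Z=(\Adh L\setminus\partial A)/\langle\gamma\rangle\ \subset\ (\Adh\BB\setminus\partial A)/\langle\gamma\rangle$$
has a core geodesic $\alpha=A/\langle\gamma\rangle$ and two boundary circles $c^+$ and $c^-$.

We assume given a development $q_0$ defined near $\Adh L$ and two developments $q_1,q_2$ defined near $\Adh Z$. We assume that the five boundary circles of $\Adh L\sqcup\Adh Z\sqcup\Adh Z$ are mapped injectively, with disjoint images. Put
$$D=q_0(L)\cup q_1(Z)\cup q_2(Z),\qquad c=q_0(\partial L)\cup q_1(c^+)\cup q_2(c^-).$$
Then $D$ is a closed curve in $M$ with five ends. We shall close the three ends which abut on $c$.

Fix a point $o\in L$. Let $t$ denote the distance to $o$ on $L$ and the distance to $\alpha$ on $Z$, with $t=\infty$ on the boundary circles. We also write $t$ for $t\circ\pi$. For each of the five circles, the sets $\{t>R\}$ on the corresponding side form a basis of neighborhoods of the circle, with compact closures $\{t\geq R\}$. We call them \emph{tubes}.

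For some $R_0\geq1$, the five tubes $\{t>R_0\}$ embed disjointly in $\Adh M$, and each of them meets $D$ only along its own end $\{\tau=0\}$. We regard them as subsets of $\Adh M$. For $R\geq R_0$, let $U(R)$ be the union of the three tubes $\{t>R\}$ around $c$.

\subsection{The gluing}\label{gluing}
Let $R>R_0$. Choose $g\in\Lambda_L$ with $go$ so far from $A$ that the closed disc of centre $go$ and radius $2R$ embeds in $Z$ and misses the collar $\{t\leq2R\}$ of $\alpha$. By theorem \ref{Scott}, there is a subgroup $G$ of finite index in $\Lambda_L$, containing $\gamma$, such that the union of this disc and this collar embeds in the compact curve $C=L/G$. We transport $t$ to them, using $g$ for the disc. Let
$$\pi:\Adh W=(\Adh\BB\setminus\partial L)/G\to C$$
be the closed disc bundle. Let $C^\circ$ be the complement in $C$ of the parts $\{t\leq R\}$ of the disc and of the collar.

The set $\{R<t<2R\}\subset C^\circ$ consists of three annuli. Their preimages in $\Adh W$ are identified with the three components of $U(R)\setminus\Adh{U(2R)}$, through $q_0\circ g^{-1}$, $q_1$ and $q_2$. Using this identification, set
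$$\Adh{M'}=\big(\Adh M\setminus\Adh{U(2R)}\big)\ \cup\ \pi^{-1}(C^\circ).$$
Equivalently, one glues two compact pieces along $\{t=3R/2\}$. The gluing maps are given by elements of $\Lambda$, so $\Adh{M'}$ is a $\Lambda$-manifold.

\begin{proposition}\label{surgery}
Assume that $M$ is Stein and covered by good discs. Let $Q\subset\Adh M$ be a compact set disjoint from $c$, and let $\epsilon'>0$. For $R$ large enough, the following hold.
\begin{trivlist}
\item[1)] $Q$ is disjoint from $\Adh{U(R)}$, so that a neighborhood of $Q$ is kept in $\Adh{M'}$.
\item[2)] There are a compact bordered Riemann surface $S$ without closed component and a holomorphic map $S\to M'$ whose image contains $Q\cap q_0(L)$ and which sends $\partial S$ into $q_1(\alpha)\cup q_2(\alpha)$.
\item[3)] $M'$ is Stein.
\item[4)] $M'$ is covered by good discs.
\item[5)] $\lambda_0(M')\geq\min(\lambda_0(M),4)-\epsilon'$.
\end{trivlist}
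\end{proposition}

\begin{proof}
1) The compact sets $\Adh{U(R)}$ decrease to $c$.
\smallskip

2) Let $S$ be the curve $C$ cut along $\alpha$. We map $C^\circ$ to the zero section of $\pi^{-1}(C^\circ)$. We map the open disc of radius $2R$ by $q_0\circ g^{-1}$. We map the half of the open collar on the side of $c^+$ by $q_1$, and the other half by $q_2$. These maps agree on the overlaps. Each component of $S$ has a non empty boundary, since $C$ is connected. The image contains $Q\cap q_0(L)$ by 1).
\smallskip

3) Let $D'\subset M'$ be the union of $D\setminus\Adh{U(2R)}$ and of the zero section over $C^\circ$. It is the image, by a proper holomorphic immersion, of the surface obtained from $S$ by attaching an infinite half annulus to each of its two boundary circles. These half annuli tend to $q_1(c^-)$ and $q_2(c^+)$. Hence \emph{no irreducible component of $D'$ is compact}. By lemma \ref{Stein}, it is enough to show that every compact curve of $M'$ lies in $D'$.
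\smallskip

3.1) We construct a plurisubharmonic function $u$ on $M$, independent of $R$, with polar set $D$ and such that $u-\log\tau$ is bounded near $c$.

Cover $\Adh M$ by finitely many open sets $U_j$, carrying plurisubharmonic functions $v_j$, of three kinds:
\begin{trivlist}
\item[-] the five tubes $\{t>R_0\}$, with $v_j=\log\tau$;
\item[-] relatively compact coordinate balls of $M$, with $v_j=\log|f_j|^2$ for a reduced equation $f_j$ of $D$;
\item[-] the set $\Adh M\setminus\Adh D$, with $v_j=0$.
\end{trivlist}
The differences $v_j-v_k$ are smooth on $U_j\cap U_k$, boundary included, since $\log\tau$ is smooth on $\Adh\BB\setminus\Adh L$.

Let $v=\sum\chi_jv_j$ for a subordinate partition of unity. Near each of the five circles, $v=\log\tau$. Near any other point of $\Adh M$, $v$ is the sum of a plurisubharmonic function and a function which is smooth up to the boundary. Let $\rho$ be given by lemma \ref{Stein}. By compactness, $u=v+N\rho$ is plurisubharmonic for $N$ large. There are constants $B$ and $R_1$ such that
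$$\log\tau-B\ \leq\ u\ \leq\ \log\tau+B\qquad\text{on }U(R_1)\cap M.$$

3.2) Fix a smooth function $\theta:\RR\to[-B,B]$, equal to $-B$ on $]-\infty,5/4]$ and to $B$ on $[7/4,\infty[$. Define $\beta$ on $C^\circ$ by $\beta=\theta(t/R)$ on the three annuli $\{R<t<2R\}$, and $\beta=B$ elsewhere.

The curvature of $L$ is $-4$, so the Laplacian of $t$ is $2\coth2t$ or $2\tanh2t$. It is bounded for $t\geq1$. Hence the Laplacian of $\beta$ is $O(1/R)$, uniformly in the choice of $C$. Take $R>R_1$ so large that $\ddbar\beta\geq-\eta/2$. By (\ref{PL}), the function $w=\log\tau+\beta\circ\pi$ satisfies
\begin{equation}\label{strict}
\ddbar w\geq\tfrac12\,\pi^*\eta\qquad\text{on }M'\cap\pi^{-1}(C^\circ).
\end{equation}
Moreover $w\leq u$ where $R<t<5R/4$, and $w\geq u$ where $7R/4<t<2R$. So we define a plurisubharmonic function $u'$ on $M'$ by taking $u$ on $M\setminus U(R)$, $\max(u,w)$ on the overlap, and $w$ on the rest. Its polar set is $D'$. It equals $w$ on the open set
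$$\Omega=M'\setminus\big(M\setminus U(7R/4)\big).$$

3.3) Let $C'\subset M'$ be an irreducible compact curve not contained in $D'$. Then $u'$ is constant and finite on $C'$. Since $M$ is Stein, $C'$ meets $\Omega$. By (\ref{strict}), $\pi$ is constant on a non empty open subset of $C'$. A fibre of $\pi$ is a closed irreducible curve of $M'$, so $C'$ is such a fibre. But these fibres are open discs, a contradiction.
\smallskip

4) The fibres of $\pi$ are good discs of $\Adh{M'}$. They cover the interior points of $\pi^{-1}(C^\circ)$ and of $U(R_0)\setminus\Adh{U(2R)}$. It remains to show that, for $R$ large, each point of $M\setminus U(R_0)$ lies on a good disc of $\Adh M$ whose closure misses $\Adh{U(R)}$. The set $\Adh M\setminus U(R_0)$ is compact and disjoint from $c$. So it suffices to prove this near each of its points $x$.

If $x\in M$, lemma \ref{generic} gives a good disc through $x$ whose closure misses $c$. A neighborhood of this closure misses $\Adh{U(R)}$ for $R$ large. The nearby parallel lines give good discs through all points close to $x$.

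If $x\in\partial M$, take a chart around $x$ whose closure misses $c$, hence misses $\Adh{U(R)}$ for $R$ large. For $z\in\BB$ close to $x$ in this chart, the closure of the line $\{\zeta\in\BB:\langle\zeta-z,z\rangle=0\}$ lies in the chart. This line is a good disc through $z$.
\smallskip

5) Choose $\varphi:M'\to[0,\pi/2]$, equal to $0$ on $M\setminus U(5R/4)$, equal to $\pi/2$ on $\Omega$, and given by a fixed smooth function of $t/R$ on the overlap. Since $t$ is $1$-Lipschitz, $|d\varphi|=O(1/R)$. For a smooth function $f$ with compact support in $M'$,
$$\int|df|^2=\int|d(f\cos\varphi)|^2+\int|d(f\sin\varphi)|^2-\int|d\varphi|^2f^2 .$$
The function $f\cos\varphi$ has compact support in $M$, and $f\sin\varphi$ has compact support in $W$. Theorem \ref{Corlette} gives $\lambda_0(W)=4$. So the right hand side is at least $\big(\min(\lambda_0(M),4)-O(R^{-2})\big)\int f^2$.
\end{proof}

\section{A covering without holomorphic functions.}
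\subsection{The induction}
Let $\Adh M_0$ be the disjoint union of two copies of $\Adh T$. Let $K\subset M_0$ be the union of the two copies of $\Sigma$. Let $\widehat\cC\subset\Adh M_0$ be the union of $K$ and of the two copies of $\Phi(\cC\times[0,\infty])$. This set is compact. It meets the boundary along the two copies of $\cC$, which form a countable union of smooth arcs.

Say that a $\Lambda$-manifold $\Adh M$ is \emph{admissible} if:
\begin{trivlist}
\item[-] $M$ is Stein and covered by good discs;
\item[-] $\lambda_0(M)>4-\epsilon^2$;
\item[-] a neighborhood of $\widehat\cC$ in $\Adh M_0$ is identified, compatibly with the charts, with an open subset of $\Adh M$.
\end{trivlist}
By lemma \ref{start}, $\Adh M_0$ is admissible.

\begin{lemma}\label{step}
Let $\Adh M$ be admissible, and let $V\subset O$ be non empty relatively compact open subsets of $M$. There is an admissible $\Adh{M'}$ which contains a neighborhood of $\Adh O\cup\widehat\cC$ in $\Adh M$, with the following property. Some compact bordered Riemann surface $S$ without closed component has a holomorphic map to $M'$ whose image meets $V$ and which sends $\partial S$ into $K$.
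\end{lemma}
\begin{proof}
By lemma \ref{generic}, there is a good disc $(q,L')$ such that $q(L')$ meets $V$ and $q(\partial L')$ misses $\widehat\cC$. These conditions are open in $L'$. By lemma \ref{geodesics} 3), we may assume $L'=gL_\infty$ with $g\in\Lambda$. Put $q_0=q\circ g$.

Let $\gamma_m$ generate the stabiliser of $A_m$ in $H_0$. Let $\Adh Z_m$ be the annulus defined by $L_m$ and $\gamma_m$ as in \ref{setting}. The projections to the two copies of $\Adh T$ give two developments $q_1,q_2$ near $\Adh Z_m$. In each copy, the image of $\Adh Z_m$ is $\Phi(\cC_m\times[0,\infty])$, and the two boundary circles are mapped bijectively onto the two orbits in $\cC_m$.

By lemma \ref{geodesics} 1) and 2), for $m$ large:
\begin{trivlist}
\item[-] $(q_0,L_m)$ is a good disc and $q_0(L_m)$ meets $V$;
\item[-] the two images of $\Adh Z_m$ lie in the given neighborhood of $\widehat\cC$, so $q_1$ and $q_2$, restricted near $\Adh Z_m$, take values in $\Adh M$;
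\item[-] the five boundary circles are embedded, pairwise disjoint and disjoint from $\widehat\cC$.
\end{trivlist}
The group $\Lambda_{L_m}$ is cocompact by \ref{notations} b). So we are in the setting \ref{setting}, with $q_1(\alpha)\cup q_2(\alpha)\subset K$. Apply proposition \ref{surgery} with $Q=\Adh O\cup\widehat\cC$ and $\epsilon'$ small.
\end{proof}

\subsection{Proof of theorem \ref{main}}
We construct admissible manifolds $\Adh M_k$ and relatively compact Stein open sets $O_k\subset M_k$, starting from $\Adh M_0$ and any such $O_0\supset K$.

Given $\Adh M_k$ and $O_k$, choose a non empty open set $V_k\subset O_k$. Lemma \ref{step} gives $\Adh M_{k+1}$, which contains $\Adh O_k$, and a bordered curve $S_k\to M_{k+1}$ which meets $V_k$ and has its boundary in $K$. Since $M_{k+1}$ is Stein and complete, it has a relatively compact Stein open set $O_{k+1}$ containing the image of $S_k$ and the closed $1$-neighborhood of $\Adh O_k$.

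When $O_l$ is constructed, we fix a countable basis of its topology. By a diagonal enumeration, we choose the sets $V_k$ so that each member of each of these bases occurs among them.

Let $X'=\bigcup_kO_k$, with its local isometry to $Y$. The closed unit ball around a point of $O_k$ is a compact subset of $O_{k+1}$. So $X'$ is complete and $X'\to Y$ is a covering. Let $X=\BB/H$ be a connected component of $X'$.
\smallskip

1) The sets $O_k\cap X$ are Stein and relatively compact, and they exhaust $X$. So every compact subset of $X$ has a neighborhood carrying a strictly plurisubharmonic function. This excludes compact curves and compact Levi flat hypersurfaces, and shows that $X$ is not compact.

A Stein surface has no homology in degree $3$. Hence
$$H^1_c(X,\RR)\simeq H_3(X,\RR)=\varinjlim H_3(O_k\cap X,\RR)=0,$$
and $X$ has one end.
\smallskip

2) Let $f$ be continuous and plurisubharmonic on $X$. Each non empty open subset of $X$ contains some $V_k$. So it meets the image of a connected component of $S_k$, whose boundary is non empty and is mapped into $K\cap X$. By the maximum principle on these components,
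$$f\leq\max_{K\cap X}f$$
on a dense subset of $X$, hence everywhere. Thus $f$ attains its maximum and is constant. Applying this to real parts of holomorphic functions gives $\mathcal O(X)=\CC$.
\smallskip

3) A function with compact support in $X$ is supported in some $O_k\subset M_k$. So $\lambda_0(X)\geq4-\epsilon^2$, and theorem \ref{Corlette} gives $\delta(H)\leq2+\epsilon$. \qed

\begin{remark}
Two copies of $T$ are used so that the sides $c^+$ and $c^-$ are closed on different annuli. If both were closed on the same annulus, the gluing would produce the compact curve $C$ itself.
\end{remark}

\end{document}
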